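\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathfrak g}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sol}{\mathcal S}
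\newcommand{\id}{\mathrm{id}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Parity duality of all homogeneous super $r$-matrices]
{Parity duality of all homogeneous super $r$-matrices and odd $r$-matrices of queer Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bai, Guo and Zhang found a duality between the even and the odd super $r$-matrices induced by $\OO$-operators. We extend it to homogeneous super $r$-matrices in arbitrary Lie superalgebras, with no symmetry assumption. Every odd super $r$-matrix is dual to a classical $r$-matrix in a Lie algebra of the same dimension, and a single explicit tensor is the exact obstruction to the converse. After doubling the dimension, the duality holds for both parities with no obstruction, and it extends to Lie superbialgebras. We then determine when the obstruction vanishes for the queer Lie superalgebra $\fq(n)$. Its normalized factorizable odd super $r$-matrices form a variety with exactly $2\cdot 8\cdot 14\cdots(6n-4)$ connected components, indexed by linear subspaces of a Fermat cubic. Each component contains one closed conjugacy class, which we give explicitly.
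\end{abstract}

\subjclass[2020]{17B38, 17B62, 17B60, 16T25, 14M27}

\keywords{Lie superalgebra; super $r$-matrix; parity duality; $\OO$-operator; odd Lie superbialgebra; pre-Lie algebra; queer Lie superalgebra}

\maketitle

\tableofcontents

\allowdisplaybreaks

\section{Introduction}
We extend the parity duality of Bai, Guo and Zhang~\cite{BGZ} to all homogeneous solutions of the super classical Yang-Baxter equation. The extended duality expresses every odd solution through operators on an ordinary Lie algebra. For queer Lie superalgebras this leads to a classification of the factorizable odd solutions up to degeneration.

\subsection{The super CYBE and its operator forms}
A {\bf super $r$-matrix} in a Lie superalgebra $\fL$ is a tensor $r\in\fL\otimes\fL$ satisfying the super classical Yang-Baxter equation (super CYBE)
\begin{equation}\label{eq:cybe}
[[r,r]]:=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0 .
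\end{equation}
The brackets are supercommutators in $U(\fL)^{\otimes3}$. Explicitly, for $a=x\otimes y$ and $b=z\otimes w$,
\begin{equation}\label{eq:br}
\begin{gathered}
{}[a_{12},b_{13}]=(-1)^{|y||z|}[x,z]\otimes y\otimes w,\qquad
[a_{12},b_{23}]=x\otimes[y,z]\otimes w,\\
[a_{13},b_{23}]=(-1)^{|y||z|}x\otimes z\otimes[y,w].
\end{gathered}
\end{equation}
For Lie algebras, the operator form of this equation is due to Semenov-Tian-Shansky~\cite{STS} and Kupershmidt~\cite{Ku}. Bai~\cite{Bai} showed that $\OO$-operators give skew-symmetric solutions in semi-direct products. This was extended to solutions with invariant symmetric part in~\cite{BGN}, and to even super $r$-matrices in~\cite{WHB}. The factorizable solutions in simple Lie algebras were classified by Belavin and Drinfeld~\cite{BD}. Karaali~\cite{Ka} constructed their even analogues in simple Lie superalgebras with non-degenerate Killing form.

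\subsection{The known parity duality and its restrictions}
Let $V$ be a module over a Lie superalgebra $\G$, and let $sV$ be its parity reverse. The main theorem of~\cite{BGZ} (Theorem~3.4 there) attaches to a homogeneous map $T:V\to\G$ two tensors of opposite parities, $r_T$ in $\G\ltimes V^*$ and $r_{T^s}$ in $\G\ltimes(sV)^*$. Each of them is a super $r$-matrix exactly when $T$ is an $\OO$-operator. Operator dualities of this kind are also available for Poisson superalgebras~\cite{SZ} and BiHom-Jordan superalgebras~\cite{Nc}.

This theorem has two restrictions. The ambient Lie superalgebra is a semi-direct product with an abelian ideal. The tensors are pan-supersymmetric, that is, even and skew-supersymmetric or odd and supersymmetric. The second restriction remains in the tree of solutions constructed in~\cite[Section~3.2]{BGZ}, and it excludes all factorizable solutions. The relation between even and odd Lie superbialgebras is raised in~\cite{BGZ} but not treated there.

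Odd Lie superbialgebras and their doubles were introduced by Voronov~\cite{V}, who considered $\fq(n)$ as an example. Niu and Py~\cite{NP} studied the $\mathbb Z$-graded version and proved the CYBE for the canonical element of a double. Odd elliptic solutions with Grassmann variables were constructed by Levin, Olshanetsky and Zotov~\cite{LOZ}. We know of no earlier classification result for the odd super $r$-matrices in $\fq(n)$.

\subsection{Parity duality for all homogeneous super $r$-matrices}
We remove both restrictions. Let $\fL=\G\oplus M$ be the eigenspace decomposition of an involutive automorphism, and let $r\in(\G\otimes M)\oplus(M\otimes\G)$ be any homogeneous tensor. We define a tensor $r^s$ of the opposite parity and a tensor $K(r)\in\G^{\otimes3}$, and prove that
\begin{equation}\label{eq:intro}
[[r,r]]=0\ \text{ in }\fL
\quad\Longleftrightarrow\quad
[[r^s,r^s]]=0\ \text{ in }\G\ltimes sM\quad\text{and}\quad K(r)=0 .
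\end{equation}
The tensor $K(r)$ vanishes when $[M,M]=0$. The $r$-matrix duality of~\cite{BGZ} is the case in which $[M,M]=0$ and $r$ is pan-supersymmetric. There are three main applications.

First, every homogeneous super $r$-matrix in any Lie superalgebra $\G$ is equivalent to one of the opposite parity in $\G\ltimes s\G$. The same holds for Lie superbialgebra structures. In particular, odd quasi-triangular super $r$-matrices induce odd Lie superbialgebras, as was expected in the supersymmetric case in~\cite[Section~1.2]{BGZ}.

Second, the parity automorphism is an involution for which every odd tensor has the required form. Thus Eq.~\eqref{eq:intro} applies to all odd super $r$-matrices, with no change of dimension. It follows that every odd supersymmetric solution comes from an $\OO$-operator of an ordinary Lie algebra, and every non-degenerate one from an ordinary pre-Lie algebra.

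Third, we solve the equation $K(r)=0$ for factorizable tensors in $\fq(n)$. Their duals solve the CYBE exactly when a certain operator on $\gl_n$ is a Rota-Baxter operator of weight $-1$, and such operators have continuous invariants. We prove that $K(r)=0$ exactly when the operator degenerates under conjugation to one of
$$\prod_{k=1}^n(6k-4)=2,\ 16,\ 224,\ 4480,\ \dots$$
explicit operators. This is an odd counterpart of the Belavin-Drinfeld classification at the level of closed orbits. A finite set takes the place of their continuous Cartan parameter. We do not list the non-closed orbits.

\subsection{Layout of the paper}
Section~\ref{sec:dual} proves the general duality (Theorem~\ref{thm:main}) and applies it to arbitrary homogeneous super $r$-matrices (Theorem~\ref{thm:all}). It then treats Lie superbialgebras (Theorem~\ref{thm:bi}).

Section~\ref{sec:odd} gives the operator form of all odd super $r$-matrices (Theorem~\ref{thm:op}). The non-degenerate supersymmetric ones are described by pre-Lie algebras (Theorem~\ref{thm:prelie}).

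Section~\ref{sec:q} contains the classification for $\fq(n)$ (Theorem~\ref{thm:q}). Its proof uses the local structure theorem for actions of reductive groups, which is recalled there.

\smallskip
\noindent{\bf Conventions:} The field $\F$ is algebraically closed of characteristic zero. Lie superalgebras and their modules are finite-dimensional. Tensor products follow the Koszul sign rule, and $\sigma(x\otimes y)=(-1)^{|x||y|}y\otimes x$. We write $x^{(1)}=x\otimes1$, $x^{(2)}=1\otimes x$ and $\underline x=x^{(1)}+x^{(2)}$. A tensor $t\in\fL\otimes\fL$ is {\bf invariant} if $[\underline x,t]=0$ for all $x\in\fL$. The set of super $r$-matrices of parity $p\in\mathbb Z_2$ is denoted by $\Sol_p(\fL)$. For homogeneous $r$ put
$$r^\natural:=r+(-1)^{|r|}\sigma(r).$$
Thus $r$ is pan-supersymmetric when $r^\natural=0$. A homogeneous super $r$-matrix is {\bf quasi-triangular} if $r^\natural$ is invariant, and {\bf factorizable} if $r^\natural$ is also non-degenerate.

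\section{Parity dualities of super $r$-matrices and Lie superbialgebras}\label{sec:dual}
In this section we realize the parity reverse as multiplication by an odd variable. The super CYBE then splits into four components, three of which are preserved by the duality. We apply this to arbitrary homogeneous solutions and then to cobrackets.

\subsection{Symmetric decompositions and the general duality}

\begin{defn}
A {\bf symmetric decomposition} of a Lie superalgebra $\fL$ is a direct sum $\fL=\G\oplus M$ of graded subspaces such that
$$[\G,\G]\subseteq\G,\qquad[\G,M]\subseteq M,\qquad[M,M]\subseteq\G .$$
A tensor $r\in\fL\otimes\fL$ is {\bf mixed} if $r=a+b$ with $a\in\G\otimes M$ and $b\in M\otimes\G$.
\end{defn}

Let $\Lambda=\F\oplus\F\xi$ be the Grassmann algebra on one odd generator. Then $\Lambda\otimes\fL$ is a Lie superalgebra, and
$$\fL^s:=\G\oplus\xi M$$
is a subalgebra. Writing $sm=\xi m$, we have $[x,sm]=(-1)^{|x|}s[x,m]$ and $[sM,sM]=0$. Hence $\fL^s=\G\ltimes sM$, where $sM$ is the parity reverse module of~\cite{BGZ}.

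We identify $(\Lambda\otimes U(\fL))^{\otimes k}$ with $\Lambda[\xi_1,\dots,\xi_k]\otimes U(\fL)^{\otimes k}$, where $\xi_i$ is $\xi$ in the $i$-th factor. The brackets~\eqref{eq:br} for $\fL^s$ can be computed in this associative superalgebra by the rule
\begin{equation}\label{eq:rule}
[fu,hv]=(-1)^{|u||h|}fh\,[u,v],\qquad f,h\in\Lambda[\xi_1,\dots,\xi_k],\quad u,v\in U(\fL)^{\otimes k}.
\end{equation}

\begin{defn}
The {\bf parity dual} and the {\bf obstruction} of a homogeneous mixed tensor $r=a+b$ are
\begin{align*}
r^s&:=\xi_2a-\xi_1b\in\fL^s\otimes\fL^s,\\
K(r)&:=[b_{12},b_{13}]+[a_{12},b_{23}]+[a_{13},a_{23}]\in\G^{\otimes3}.
\end{align*}
\end{defn}

Thus $|r^s|=|r|+\bar1$, and
\begin{equation}\label{eq:expl}
(x\otimes m)^s=(-1)^{|x|}x\otimes sm,\qquad(m\otimes x)^s=-sm\otimes x,\qquad x\in\G,\ m\in M .
\end{equation}
The obstruction involves only the bracket $M\times M\to\G$.

\begin{theorem}\label{thm:main}
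Let $\fL=\G\oplus M$ be a symmetric decomposition and $r$ be a homogeneous mixed tensor.
\begin{enumerate}
\item\label{it:m1} The component of $[[r,r]]$ in $\G^{\otimes3}$ is $K(r)$. The other components all vanish if and only if $r^s$ is a super $r$-matrix. Hence
$$r\in\Sol_{|r|}(\fL)\quad\Longleftrightarrow\quad r^s\in\Sol_{|r|+\bar1}(\G\ltimes sM)\ \text{ and }\ K(r)=0 .$$
\item\label{it:m2} We have $(r^s)^\natural=(r^\natural)^s$. If $r^\natural$ is invariant, then so is $(r^s)^\natural$.
\item\label{it:m3} If $[M,M]=0$, then $r\mapsto r^s$ is a bijection from the mixed elements of $\Sol_p(\G\ltimes M)$ to the mixed elements of $\Sol_{p+\bar1}(\G\ltimes sM)$. It satisfies $(r^s)^s=r$, and it preserves pan-supersymmetry and quasi-triangularity.
\end{enumerate}
\end{theorem}

\begin{proof}
\eqref{it:m1} Substituting $r=a+b$ in Eq.~\eqref{eq:cybe} gives twelve terms. By Eq.~\eqref{eq:br}, they group as $[[r,r]]=C_1+C_2+C_3+K(r)$, where
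\begin{equation}\label{eq:C}
\begin{aligned}
C_1&=[a_{12},a_{13}]+[a_{12},a_{23}]+[a_{13},b_{23}]\in\G\otimes M\otimes M,\\
C_2&=[b_{12},a_{13}]+[b_{12},a_{23}]+[b_{13},a_{23}]\in M\otimes\G\otimes M,\\
C_3&=[a_{12},b_{13}]+[b_{12},b_{23}]+[b_{13},b_{23}]\in M\otimes M\otimes\G .
\end{aligned}
\end{equation}
Passing to $r^s$ replaces $a_{ij}$ by $\xi_ja_{ij}$ and $b_{ij}$ by $-\xi_ib_{ij}$. By Eq.~\eqref{eq:rule}, each term is multiplied by $(-1)^{|r|}$ and by the following monomial, listed in the order of the terms:
$$
\begin{array}{c|ccc}
C_1&\xi_2\xi_3&\xi_2\xi_3&-\xi_3\xi_2\\
C_2&-\xi_1\xi_3&-\xi_1\xi_3&-\xi_1\xi_3\\
C_3&-\xi_2\xi_1&\xi_1\xi_2&\xi_1\xi_2\\
K(r)&\xi_1^2&-\xi_2^2&\xi_3^2
\end{array}
$$
The entries in each row are equal, and those in the last row are zero. Therefore
\begin{equation}\label{eq:key}
[[r^s,r^s]]=(-1)^{|r|}\big(\xi_2\xi_3C_1+\xi_3\xi_1C_2+\xi_1\xi_2C_3\big).
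\end{equation}
This vanishes if and only if $C_1=C_2=C_3=0$.

\eqref{it:m2} Since $\sigma(r^s)=\xi_1\sigma(a)-\xi_2\sigma(b)$, we have
$$(r^s)^\natural=\xi_2\big(a+(-1)^{|r|}\sigma(b)\big)-\xi_1\big(b+(-1)^{|r|}\sigma(a)\big)=(r^\natural)^s .$$
Write $t=r^\natural=a'+b'$ with $a'\in\G\otimes M$ and $b'\in M\otimes\G$. For $x\in\G$ and $m\in M$, Eq.~\eqref{eq:rule} gives
$$[\underline x,t^s]=(-1)^{|x|}[\underline x,t]^s,\qquad
[\underline{sm},t^s]=(-1)^{|m|}\xi_1\xi_2\big([m^{(1)},a']+[m^{(2)},b']\big).$$
The expression in parentheses is the component of $[\underline m,t]$ in $M\otimes M$. So $t^s$ is invariant if $t$ is.

\eqref{it:m3} Here $K(r)=0$. Identifying $s(sm)$ with $m$ gives $(\fL^s)^s=\fL$, and Eq.~\eqref{eq:expl} gives $(r^s)^s=r$. Now apply~\eqref{it:m1} and~\eqref{it:m2} to both $\fL$ and $\fL^s$.
\end{proof}

\begin{remark}
The $r$-matrix duality of~\cite[Theorem~3.4 and Corollary~3.5]{BGZ} is the pan-supersymmetric case of part~\eqref{it:m3}. Indeed, let $M=V^*$, and let $\{v_i\}$ be a homogeneous basis of $V$. A pan-supersymmetric mixed tensor is determined by its component $a$, and $r_T$ is the one with $a=\sum_iT(v_i)\otimes v_i^*$. The module isomorphism
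$$s(V^*)\longrightarrow(sV)^*,\qquad s(v_i^*)\longmapsto(-1)^{|T|+|v_i|}(sv_i)^*,$$
sends $\xi_2a$ to $\sum_iT(v_i)\otimes(sv_i)^*$. Hence it sends $(r_T)^s$ to $r_{T^s}$.
\end{remark}

The decomposition $\fL=\fL_{\bar0}\oplus\fL_{\bar1}$ is symmetric, and its mixed tensors are exactly the odd tensors. Thus we obtain

\begin{coro}\label{co:odd}
For every Lie superalgebra $\fL$, the map $r\mapsto r^s$ embeds the whole set $\Sol_{\bar1}(\fL)$ into the set of classical $r$-matrices in the ordinary Lie algebra $\fL_{\bar0}\ltimes s\fL_{\bar1}$. The image consists of the mixed $r$-matrices $r^s$ with $K(r)=0$.
\end{coro}

\begin{exam}\label{ex:q1}
The condition $K(r)=0$ cannot be omitted. Let $\fL=\fq(1)$, with an even central element $e$ and an odd element $f$ such that $[f,f]=2e$. Take $r=\lambda\,e\otimes f+\mu\,f\otimes e$. Since $\fL^s$ is abelian, $r^s$ is always an $r$-matrix. However,
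$$K(r)=2(\lambda^2+\lambda\mu+\mu^2)\,e\otimes e\otimes e .$$
So a non-zero $r$ is a super $r$-matrix exactly when $\mu=\omega\lambda$ for a primitive cube root of unity $\omega$.
\end{exam}

\subsection{The duality for arbitrary homogeneous super $r$-matrices}
Let $\G$ be any Lie superalgebra, and let $\varepsilon$ be an even variable with $\varepsilon^2=0$. Put
$$\G_+:=\G\oplus\varepsilon\G=\G\ltimes\G,\qquad\G_-:=\G\oplus\xi\G=\G\ltimes s\G .$$
For a homogeneous tensor $r\in\G\otimes\G$, put
$$r_+:=(\varepsilon_1+\varepsilon_2)r,\qquad r_-:=(r_+)^s=(\xi_2-\xi_1)r .$$
For pan-supersymmetric $r$, these are the tensors of~\cite[Proposition~3.7]{BGZ}, the second one up to the sign $(-1)^{|r|}$. A difference of two Grassmann variables is also the leading factor in the odd elliptic solutions of~\cite{LOZ}.

\begin{theorem}\label{thm:all}
For a homogeneous tensor $r\in\G\otimes\G$, the following statements are equivalent:
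\begin{enumerate}
\item\label{it:a1} $r\in\Sol_{|r|}(\G)$;
\item\label{it:a2} $r_+\in\Sol_{|r|}(\G_+)$;
\item\label{it:a3} $r_-\in\Sol_{|r|+\bar1}(\G_-)$.
\end{enumerate}
If $r$ is even, they are also equivalent to the following one:
\begin{enumerate}\setcounter{enumi}{3}
\item\label{it:a4} the dual of the odd tensor $r_-$ with respect to $\G_-=(\G_-)_{\bar0}\oplus(\G_-)_{\bar1}$ is a classical $r$-matrix in the ordinary Lie algebra $(\G_-)_{\bar0}\ltimes s(\G_-)_{\bar1}$.
\end{enumerate}
If $r$ is quasi-triangular, then so are $r_+$ and $r_-$.
\end{theorem}

\begin{proof}
Put $w=[[r,r]]$. The product of any two distinct elements among $\varepsilon_1+\varepsilon_2$, $\varepsilon_1+\varepsilon_3$ and $\varepsilon_2+\varepsilon_3$ is the same, and so
$$[[r_+,r_+]]=(\varepsilon_2\varepsilon_3+\varepsilon_3\varepsilon_1+\varepsilon_1\varepsilon_2)\,w .$$
By Eq.~\eqref{eq:key},
$$[[r_-,r_-]]=(-1)^{|r|}\,\Theta w,\qquad\Theta:=\xi_2\xi_3+\xi_3\xi_1+\xi_1\xi_2 .$$
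This proves the equivalence of~\eqref{it:a1}, \eqref{it:a2} and~\eqref{it:a3}.

Let $r$ be even. By Theorem~\ref{thm:main}, statement~\eqref{it:a4} says that $\Theta w$ lies in the third tensor power of $(\G_-)_{\bar0}=\G_{\bar0}\oplus\xi\G_{\bar1}$. If it does, the coefficient of $\xi_2\xi_3$ gives $w\in\G_{\bar0}\otimes\G_{\bar1}\otimes\G_{\bar1}$, and the coefficient of $\xi_3\xi_1$ gives $w\in\G_{\bar1}\otimes\G_{\bar0}\otimes\G_{\bar1}$. Hence $w=0$. The converse is clear.

Finally, let $t=r^\natural$. Then $(r_+)^\natural=t_+$, and for $x\in\G$ we have
$$[\underline x,t_+]=(\varepsilon_1+\varepsilon_2)[\underline x,t],\qquad[\underline{\varepsilon x},t_+]=\varepsilon_1\varepsilon_2[\underline x,t].$$
So $r_+$ is quasi-triangular if $r$ is. Theorem~\ref{thm:main} then gives the same for $r_-$.
\end{proof}

By iteration, every homogeneous super $r$-matrix generates a binary tree of solutions $r_\pm,r_{\pm\pm},\dots$, as the pan-supersymmetric ones do in~\cite{BGZ}. Moreover, the super CYBE for an even $r$ is equivalent to the classical CYBE for a tensor in a Lie algebra of dimension $2\dim\G$. Applying this to $r_-$ gives the same conclusion for an odd $r$, in dimension $4\dim\G$.

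\subsection{Even and odd Lie superbialgebras}
Let $\tau$ denote the cyclic permutation of three tensor factors, with Koszul signs.

\begin{defn}
A {\bf Lie superbialgebra of parity $p$} is a Lie superalgebra $\G$ with a linear map $\delta:\G\to\G\otimes\G$ of parity $p$ such that
\begin{gather}
\sigma\delta=-(-1)^p\delta,\qquad(\id+\tau+\tau^2)(\delta\otimes\id)\delta=0,\label{eq:co}\\
\delta([x,y])=[\delta(x),\underline y]+(-1)^{p|x|}[\underline x,\delta(y)],\qquad x,y\in\G .\label{eq:cocycle}
\end{gather}
\end{defn}

For $p=\bar0$ this is the usual notion. For $p=\bar1$ it is the notion of~\cite{V}, written as in~\cite{NP}.

Define an odd linear map $D:\Lambda\to\Lambda\otimes\Lambda$ by
$$D(f):=(\xi_2-\xi_1)f(\xi_1)=(\xi_2-\xi_1)f(\xi_2).$$
For a linear map $\delta:\G\to\G\otimes\G$ of parity $p$, put $\delta_-:=D\otimes\delta$ on $\G_-=\Lambda\otimes\G$. That is,
$$\delta_-(fx)=(-1)^{p|f|}D(f)\,\delta(x),\qquad f\in\Lambda,\ x\in\G .$$
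This is an infinitesimal analogue of Koszul's passage from a Poisson bracket to an odd bracket on differential forms~\cite{Ko}.

\begin{theorem}\label{thm:bi}
The pair $(\G,\delta)$ is a Lie superbialgebra of parity $p$ if and only if $(\G_-,\delta_-)$ is a Lie superbialgebra of parity $p+\bar1$. If $\delta_r(x):=[r,\underline x]$ for a homogeneous tensor $r$, then $(\delta_r)_-=\delta_{r_-}$.
\end{theorem}

\begin{proof}
The map $D$ is injective and satisfies $\sigma D=-D$. The map $(D\otimes\id)D$ sends $1$ to $\Theta$ and $\xi$ to $\xi_1\xi_2\xi_3$. So it is injective, and $\tau$ fixes its image pointwise. We also have
$$\sigma\delta_-=-D\otimes\sigma\delta,\qquad
(\delta_-\otimes\id)\delta_-=(-1)^p\big((D\otimes\id)D\big)\otimes\big((\delta\otimes\id)\delta\big).$$
Hence Eq.~\eqref{eq:co} holds for $\delta$ if and only if it holds for $\delta_-$.

For $f,h\in\Lambda$ and $i=1,2$, we have $D(f)h(\xi_i)=D(fh)=(-1)^{|f|}f(\xi_i)D(h)$. Put $\kappa=(-1)^{|x||h|+p|f|+p|h|}$. Then Eq.~\eqref{eq:rule} gives
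\begin{align*}
\delta_-([fx,hy])&=\kappa D(fh)\,\delta([x,y]),\\
[\delta_-(fx),\underline{hy}]&=\kappa D(fh)\,[\delta(x),\underline y],\\
(-1)^{(p+1)|fx|}[\underline{fx},\delta_-(hy)]&=\kappa D(fh)\,(-1)^{p|x|}[\underline x,\delta(y)].
\end{align*}
So Eq.~\eqref{eq:cocycle} also holds for $\delta$ if and only if it holds for $\delta_-$. The last assertion is the identity $[(\xi_2-\xi_1)r,\underline{fx}]=(-1)^{|r||f|}D(f)[r,\underline x]$.
\end{proof}

\begin{coro}\label{co:bi}
If $r$ is an odd quasi-triangular super $r$-matrix in $\G$, then $(\G,\delta_r)$ is an odd Lie superbialgebra.
\end{coro}

\begin{proof}
By Theorem~\ref{thm:all}, $r_-$ is an even quasi-triangular super $r$-matrix. The coboundary of such a tensor is an even Lie superbialgebra structure~\cite{An,GZB}. Now apply Theorem~\ref{thm:bi}.
\end{proof}

\section{Odd super $r$-matrices, $\OO$-operators and pre-Lie algebras}\label{sec:odd}
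We now write Corollary~\ref{co:odd} in terms of operators. Only ordinary Lie algebras and their modules appear in the answer. As a consequence, we obtain a converse to the construction of odd super $r$-matrices from pre-Lie algebras.

\subsection{The operator form of an odd super $r$-matrix}
Let $\fL$ be a Lie superalgebra, and put $\G=\fL_{\bar0}$ and $M=\fL_{\bar1}$. Regard $V=M^*$ as an ungraded $\G$-module, with $\langle x\cdot u,m\rangle=-\langle u,[x,m]\rangle$. Let $\{m_i\}$ and $\{m_i^*\}$ be dual bases. Every odd tensor has the form
\begin{equation}\label{eq:PQ}
r=\sum_i\big(P(m_i^*)\otimes m_i+m_i\otimes Q(m_i^*)\big)
\end{equation}
for unique linear maps $P,Q:V\to\G$. Let $P^*,Q^*:\G^*\to M$ be their ordinary transposes.

\begin{theorem}\label{thm:op}
The dual $r^s$ of the tensor~\eqref{eq:PQ} is a classical $r$-matrix if and only if, for all $u,v\in V$,
\begin{align}
[Pu,Pv]&=P(Qu\cdot v-Pv\cdot u),\label{eq:o1}\\
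[Qu,Pv]&=P(Qu\cdot v)-Q(Pv\cdot u),\label{eq:o2}\\
[Qu,Qv]&=Q(Qu\cdot v-Pv\cdot u).\label{eq:o3}
\end{align}
The tensor $r$ is a super $r$-matrix if and only if in addition, for all $\alpha,\beta,\gamma\in\G^*$,
\begin{equation}\label{eq:o4}
\langle\alpha,[Q^*\beta,Q^*\gamma]\rangle+\langle\beta,[P^*\alpha,Q^*\gamma]\rangle+\langle\gamma,[P^*\alpha,P^*\beta]\rangle=0 .
\end{equation}
\end{theorem}

\begin{proof}
Put $x_i=P(m_i^*)$ and $y_i=Q(m_i^*)$. By Eqs.~\eqref{eq:br} and~\eqref{eq:C}, with summation over $i$ and $j$,
\begin{align*}
C_1&=[x_i,x_j]\otimes m_i\otimes m_j+x_i\otimes[m_i,x_j]\otimes m_j-x_i\otimes m_j\otimes[m_i,y_j],\\
C_2&=[m_i,x_j]\otimes y_i\otimes m_j+m_i\otimes[y_i,x_j]\otimes m_j+m_i\otimes x_j\otimes[y_i,m_j],\\
C_3&=-[x_i,m_j]\otimes m_i\otimes y_j+m_i\otimes[y_i,m_j]\otimes y_j+m_i\otimes m_j\otimes[y_i,y_j],\\
K(r)&=[m_i,m_j]\otimes y_i\otimes y_j+x_i\otimes[m_i,m_j]\otimes y_j+x_i\otimes x_j\otimes[m_i,m_j].
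\end{align*}
Regard these as tensors of ungraded spaces. In each $C_k$, evaluate $u$ on the first factor $M$ and $v$ on the second. Since $\langle u,[m,x]\rangle=\langle x\cdot u,m\rangle$, the results are
\begin{gather*}
[Pu,Pv]+P(Pv\cdot u)-P(Qu\cdot v),\\
Q(Pv\cdot u)+[Qu,Pv]-P(Qu\cdot v),\\
Q(Pv\cdot u)-Q(Qu\cdot v)+[Qu,Qv].
\end{gather*}
The value of $\alpha\otimes\beta\otimes\gamma$ on $K(r)$ is the left side of Eq.~\eqref{eq:o4}. Now apply Theorem~\ref{thm:main}.
\end{proof}

Recall that $T:V\to\G$ is an {\bf $\OO$-operator} if $[Tu,Tv]=T(Tu\cdot v-Tv\cdot u)$ for all $u,v\in V$. The tensor~\eqref{eq:PQ} is supersymmetric exactly when $P=Q$. In that case Eqs.~\eqref{eq:o1}--\eqref{eq:o3} coincide, and Eq.~\eqref{eq:o4} is symmetric in $\alpha,\beta,\gamma$. Hence we have

\begin{coro}\label{co:sym}
The odd supersymmetric super $r$-matrices in any Lie superalgebra $\fL$ correspond bijectively to the $\OO$-operators $T:\fL_{\bar1}^*\to\fL_{\bar0}$ of the Lie algebra $\fL_{\bar0}$ such that
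$$\langle\alpha,[T^*\alpha,T^*\alpha]\rangle=0,\qquad\alpha\in\fL_{\bar0}^* .$$
\end{coro}

\subsection{Non-degenerate odd super $r$-matrices and pre-Lie algebras}
Let $(A,\circ)$ be an ordinary pre-Lie algebra. This means that $[x,y]=x\circ y-y\circ x$ defines a Lie algebra $\G(A)$, and that left multiplication is a representation of it. Let $\G(A)$ act on $A^*$ by $\langle x\cdot\alpha,y\rangle=-\langle\alpha,x\circ y\rangle$. Denote by $\mathcal B(A)$ the vector space of symmetric bilinear maps $\phi:A^*\times A^*\to A$ such that
\begin{equation}\label{eq:B}
[x,\phi(\alpha,\alpha)]=2\phi(x\cdot\alpha,\alpha),\qquad\langle\alpha,\phi(\alpha,\alpha)\rangle=0,\qquad x\in A,\ \alpha\in A^* .
\end{equation}

\begin{theorem}\label{thm:prelie}
For each $\phi\in\mathcal B(A)$ there is a Lie superalgebra $\fL(A,\phi)$ with even part $\G(A)$, odd part the module $A^*$, and bracket $\phi$ on the odd part. For a basis $\{e_i\}$ of $A$, the tensor
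$$r_A=\sum_i(e_i\otimes e_i^*+e_i^*\otimes e_i)$$
is a non-degenerate odd supersymmetric super $r$-matrix in $\fL(A,\phi)$.

Conversely, every Lie superalgebra with a non-degenerate odd supersymmetric super $r$-matrix is isomorphic to some $(\fL(A,\phi),r_A)$. The pair $(A,\phi)$ is unique up to isomorphism.
\end{theorem}

\begin{proof}
The first equation in~\eqref{eq:B} says that $\phi$ is equivariant. It remains to check the Jacobi identity on three odd elements. By polarization, this is the identity $z\cdot\alpha=0$ for $z=\phi(\alpha,\alpha)$. Differentiating the second equation in~\eqref{eq:B} in the direction $x\cdot\alpha$ gives
$$0=\langle x\cdot\alpha,z\rangle+2\langle\alpha,\phi(x\cdot\alpha,\alpha)\rangle
=-\langle\alpha,x\circ z\rangle+\langle\alpha,[x,z]\rangle=\langle z\cdot\alpha,x\rangle$$
for all $x\in A$, as required. The tensor $r_A$ corresponds to the $\OO$-operator $T=\id_A$. So it is a super $r$-matrix by Corollary~\ref{co:sym}.

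Conversely, let $r$ be such a super $r$-matrix in $\fL$. The $\OO$-operator $T$ of Corollary~\ref{co:sym} is invertible. Define $x\circ y=T(x\cdot T^{-1}y)$ on $A=\fL_{\bar0}$. Left multiplication is a representation, and the commutator is the given bracket by the $\OO$-operator identity. So $A$ is a pre-Lie algebra, and $T^*:A^*\to\fL_{\bar1}$ is an isomorphism of modules. By Corollary~\ref{co:sym}, the map $\phi(\alpha,\beta)=[T^*\alpha,T^*\beta]$ lies in $\mathcal B(A)$. Then $\id\oplus T^*:\fL(A,\phi)\to\fL$ is an isomorphism sending $r_A$ to $r$. This construction respects isomorphisms and recovers $(A,\phi)$ from $(\fL(A,\phi),r_A)$, which proves uniqueness.
\end{proof}

\begin{remark}
For $\phi=0$, the tensor $r_A$ is the odd solution of~\cite[Proposition~4.8]{BGZ} attached to $A$. Non-zero $\phi$ do occur. For instance, if $A$ has zero product and dimension $d$, then $\dim\mathcal B(A)=(d^3-d)/3$. By~\cite[Theorem~2.12]{BGZ}, Theorem~\ref{thm:prelie} also describes all Lie superalgebras with a non-degenerate odd $2$-cocycle. These were studied through double and Lagrangian extensions in~\cite{BM}.
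\end{remark}

\section{Odd super $r$-matrices of queer Lie superalgebras}\label{sec:q}
In this section we determine when the obstruction vanishes for factorizable tensors in $\fq(n)$. We first turn it into the vanishing of a cubic form on a subspace of $\gl_n\oplus\gl_n$. We then construct solutions from linear subspaces of the Fermat cubic, and prove that every solution degenerates to exactly one of them.

\subsection{Rota-Baxter operators and the cubic condition}
The Lie superalgebra $\fq(n)$ has even part $\gl_n$ and odd part a copy $\overline{\gl_n}$, with
$$[X,\overline Y]=\overline{[X,Y]},\qquad[\overline X,\overline Y]=XY+YX .$$
Let $E_{ij}$ be the matrix units and $I$ be the identity matrix. Put
$$\Omega:=\sum_{i,j}\big(E_{ij}\otimes\overline{E_{ji}}-\overline{E_{ji}}\otimes E_{ij}\big).$$

\begin{lemma}\label{lem:Om}
The odd invariant tensors $t\in\fq(n)\otimes\fq(n)$ with $\sigma(t)=-t$ are the multiples of $\Omega$.
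\end{lemma}

\begin{proof}
For the trace form, the map $X\mapsto[Y,X]$ is skew-adjoint and the map $X\mapsto YX+XY$ is self-adjoint. It follows that $\Omega$ is invariant. This settles the case $n=1$. For $n\geqslant2$, invariance under $\gl_n$ gives $t=c\,\Omega+c'(I\otimes\overline I-\overline I\otimes I)$ by Schur's lemma. The element $\overline Y$ sends this tensor to $2c'(I\otimes Y-Y\otimes I)$, so $c'=0$.
\end{proof}

Thus an odd quasi-triangular super $r$-matrix in $\fq(n)$ is either supersymmetric or factorizable. In the second case we normalize it by $r^\natural=\Omega$. The odd tensors with $r^\natural=\Omega$ are
\begin{equation}\label{eq:rP}
r_P:=\sum_{i,j}\big(P(E_{ij})\otimes\overline{E_{ji}}+\overline{E_{ji}}\otimes Q(E_{ij})\big),\qquad P\in\End(\gl_n),\quad Q:=P-\id .
\end{equation}
We study the affine variety
$$\mathcal X_n:=\{P\in\End(\gl_n)\mid r_P\in\Sol_{\bar1}(\fq(n))\},$$
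on which $\GL_n$ acts by conjugation. By Corollary~\ref{co:bi}, each of its points makes $\fq(n)$ an odd Lie superbialgebra.

Let $\fd=\gl_n\oplus\gl_n$, viewed as block diagonal matrices of size $2n$ with the form $\tr(ZZ')$. Let $\Delta=\{(X,X)\mid X\in\gl_n\}$. As in the classical theory~\cite{BD,STS}, we attach to $P$ the subspace
$$\fl_P:=\{(Pu,Qu)\mid u\in\gl_n\}.$$
The map $P\mapsto\fl_P$ is a $\GL_n$-equivariant isomorphism from $\End(\gl_n)$ onto the open subset of the Grassmannian formed by the complements of $\Delta$ in $\fd$.

\begin{lemma}\label{lem:RB}
The following statements are equivalent:
\begin{enumerate}
\item the dual $(r_P)^s$ is a classical $r$-matrix;
\item $\fl_P$ is a subalgebra of $\fd$;
\item $P$ is a {\bf Rota-Baxter operator of weight $-1$}, that is,
$$[Pu,Pv]=P\big([Pu,v]+[u,Pv]-[u,v]\big),\qquad u,v\in\gl_n .$$
\end{enumerate}
Moreover, $K(r_P)=0$ if and only if $\tr Z^3=0$ for all $Z\in\fl_P^\perp$.
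\end{lemma}

\begin{proof}
In Theorem~\ref{thm:op}, identify $V$ and $\G^*$ with $\gl_n$ by the trace form. Then $x\cdot u=[x,u]$. Put
$$w=[Qu,v]+[u,Pv]=[Pu,v]+[u,Pv]-[u,v]=[Pu,Pv]-[Qu,Qv].$$
Since $P-Q=\id$, each of Eqs.~\eqref{eq:o1}--\eqref{eq:o3} reduces to $[Pu,Pv]=Pw$. So does the condition $([Pu,Pv],[Qu,Qv])\in\fl_P$. This proves the equivalences.

Let $c(X,Y,Z)=\tr(XYZ+XZY)$, a symmetric trilinear form. The left side of Eq.~\eqref{eq:o4} is
$$c(\alpha,Q^*\beta,Q^*\gamma)+c(P^*\alpha,\beta,Q^*\gamma)+c(P^*\alpha,P^*\beta,\gamma).$$
Since $P^*-Q^*=\id$, this sum telescopes to $c(P^*\alpha,P^*\beta,P^*\gamma)-c(Q^*\alpha,Q^*\beta,Q^*\gamma)$. Hence $K(r_P)=0$ if and only if $\tr\big((P^*\alpha)^3\big)=\tr\big((Q^*\alpha)^3\big)$ for all $\alpha$. Finally, $\fl_P^\perp=\{(-Q^*\alpha,P^*\alpha)\mid\alpha\in\gl_n\}$.
\end{proof}

\subsection{Super $r$-matrices from the Fermat cubic}
Let $\ft=\F^{2n}$ be the space of diagonal matrices in $\fd$, with standard basis $e_1,\dots,e_{2n}$. Put $\ft_\Delta=\ft\cap\Delta=\{z\mid z_i=z_{n+i},\ 1\leqslant i\leqslant n\}$. For a subspace $\fa\subseteq\ft$, let $\fa^\circ$ be its orthogonal complement in $\ft$.

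\begin{defn}
Divide $\{1,\dots,2n\}$ into $n$ pairs, and impose for each pair $\{i,j\}$ one equation $z_i=\zeta_{ij}z_j$ with $\zeta_{ij}^3=1$. The resulting $n$-dimensional subspace of $\ft$ is called a {\bf matching subspace}. Let $\mathcal F_n$ be the set of matching subspaces $\fa$ with $\fa\cap\ft_\Delta=0$.
\end{defn}

For a matching subspace $\fa$, the space $\fa^\circ$ is spanned by the vectors $e_i-\zeta_{ij}e_j$. So the Fermat cubic $\sum_iz_i^3$ vanishes on $\fa^\circ$. The first part of the next lemma is the classical converse, and we include its short proof.

\begin{lemma}\label{lem:F}
\begin{enumerate}
\item If $\sum_iz_i^3$ vanishes on $\fa^\circ$, then $\dim\fa\geqslant n$. If equality holds, then $\fa$ is a matching subspace.
\item The set $\mathcal F_n$ has $\prod_{k=1}^n(6k-4)$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $k=\dim\fa^\circ$. After permuting coordinates, $\fa^\circ$ has a basis $e_i+w_i$, $1\leqslant i\leqslant k$, with each $w_i$ supported on the last $2n-k$ coordinates. By polarization, $\sum_lz_lz_l'z_l''=0$ for all $z,z',z''\in\fa^\circ$. With coordinatewise products, this gives
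$$\langle w_i^2,w_j\rangle=-\delta_{ij}\ \text{ for all }i,j,\qquad\langle w_iw_j,w_l\rangle=0\ \text{ for }i\neq j\text{ and all }l .$$
By the first equation the $w_j$ are linearly independent, so $k\leqslant n$. If $k=n$, they form a basis of $\F^n$, and the second equation gives $w_iw_j=0$ for $i\neq j$. Then these $n$ vectors have disjoint supports, so each is a multiple $-\zeta e_j$ of a coordinate vector. The first equation gives $\zeta^3=1$.

(2) We count the systems of matching equations that, together with the equations $z_i=z_{n+i}$, have only the zero solution. Put $|\mathcal F_0|=1$. If $n$ is paired with $2n$, the corresponding root of unity must differ from $1$. This case contributes $2|\mathcal F_{n-1}|$.

Otherwise there are equations $z_j=\zeta z_n$ and $z_{2n}=\zeta'z_k$. Eliminating $z_n=z_{2n}$ replaces them by $z_j=\zeta\zeta'z_k$. The original system has only the zero solution if and only if the reduced one does. It is recovered from the reduced one by choosing $j$ in $2n-2$ ways and $\zeta$ in $3$ ways. Hence $|\mathcal F_n|=(6n-4)|\mathcal F_{n-1}|$.
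\end{proof}

Let $\fu_+$ and $\fu_-$ be the strictly upper and strictly lower triangular matrices in $\gl_n$. In $\fd$, put
$$\fu=\fu_-\oplus\fu_+,\qquad\overline\fu=\fu_+\oplus\fu_-,\qquad\fb=\ft\oplus\fu .$$
For $\fa\in\mathcal F_n$, the subalgebra $\fl_\fa:=\fa\oplus\overline\fu$ is a complement of $\Delta$. It equals $\fl_{P_\fa}$ for the {\bf standard operator} $P_\fa$ given by
$$P_\fa|_{\fu_+}=\id,\qquad P_\fa|_{\fu_-}=0,\qquad P_\fa(x-y)=x\ \text{ for }(x,y)\in\fa .$$
The form $\tr Z^3$ vanishes on $\fl_\fa^\perp=\fa^\circ\oplus\overline\fu$. So $P_\fa\in\mathcal X_n$ by Lemma~\ref{lem:RB}.

\begin{exam}
Let $\omega$ be a primitive cube root of unity, and let $\fa$ consist of the pairs $(x,\omega x)$ with $x$ diagonal. The corresponding odd super $r$-matrix in $\fq(n)$ is
$$\sum_{i<j}\big(E_{ij}\otimes\overline{E_{ji}}-\overline{E_{ij}}\otimes E_{ji}\big)
+\frac1{1-\omega}\sum_i\big(E_{ii}\otimes\overline{E_{ii}}+\omega\,\overline{E_{ii}}\otimes E_{ii}\big).$$
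For $n=1$ this agrees with Example~\ref{ex:q1}.
\end{exam}

\subsection{The classification up to degeneration}
Let $G=\GL_n\times\GL_n$ act on $\fd$ and on its subspaces by conjugation. Let $G_\Delta$ be the diagonal subgroup and $B$ be the Borel subgroup with Lie algebra $\fb$.

We use the {\bf local structure theorem}~\cite{BLV,Kn} (see also~\cite[Section~4]{Ti}) in the following form. Let $X$ be a homogeneous $G$-variety. Then there are
\begin{itemize}
\item a parabolic subgroup $\Pi\supseteq B$, with unipotent radical $\Pi_u$ and Levi subgroup $H$ containing the diagonal matrices,
\item a closed subgroup $H_0$ with $[H,H]\subseteq H_0\subseteq H$, and
\item a non-empty $H$-stable locally closed subvariety $Y\subseteq X$,
\end{itemize}
such that the action map $\Pi_u\times Y\to X$ is an open embedding, $H_0$ acts trivially on $Y$, and $H/H_0$ acts freely on $Y$.

Let $\pr:\fb\to\ft$ be the projection along $\fu$. For a subspace $\fl\subseteq\fd$, put $\pi(\fl):=\pr(\fl\cap\fb)=\ft\cap(\fl+\fu)$. Since $\fb=\fu^\perp$, we have $(\fl^\perp\cap\fb)^\perp=\fl+\fu$. Hence
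\begin{equation}\label{eq:pi}
\pr(\fl^\perp\cap\fb)=\pi(\fl)^\circ .
\end{equation}
The next proposition is the main step. The cubic condition bounds $\dim\pi(\fl)$ from below, transversality to $\Delta$ bounds it from above, and the two bounds agree.

\begin{prop}\label{pp:key}
Let $P\in\mathcal X_n$. Then $\fl_P$ has a $G$-conjugate $\fl$ such that $\fl+\fb=\fd$ and $\fl\cap\fb\in\mathcal F_n$.
\end{prop}

\begin{proof}
Apply the local structure theorem to the orbit $X=G\cdot\fl_P$, and choose $\fl\in Y$. By Lemma~\ref{lem:RB}, $\fl$ is a subalgebra and $\tr Z^3$ vanishes on $\fl^\perp$. Let $N$ be the stabilizer of $\fl$ in $G$. Its Lie algebra $\fn$ is the normalizer of $\fl$, so it contains $\fl$. Put $\fh=\Lie H$, $\fh_0=\Lie H_0$ and $\fa=\fl\cap\ft$.

\smallskip
\noindent\emph{Step 1: the form of $\fl\cap\fb$.}
Suppose that $vh\cdot\fl=\fl$ with $v\in\Pi_u$ and $h\in H$. Since $\Pi_u\times Y\to X$ is injective, we get $v=1$ and $h\cdot\fl=\fl$, and so $h\in H_0$. Thus $N\cap\Pi=H_0$, and therefore $\fl\cap\fb\subseteq\fh_0$.

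Since $H_0$ stabilizes $\fl$, the space $\fk=\fl\cap\fh_0$ is an ideal of the reductive Lie algebra $\fh_0$. So $\fk$ is the direct sum of a central subspace, which lies in $\ft$, and some simple factors of $[\fh,\fh]$. It follows that
$$\fl\cap\fb=\fk\cap\fb=\fa\oplus(\fk\cap\fu),\qquad\pi(\fl)=\fa .$$
If $\fk\cap\fu\neq0$, then a simple factor occurs, and $\fa$ contains a coroot $e_i-e_j$.

\smallskip
\noindent\emph{Step 2: $\fa\cap\ft_\Delta=0$.}
Suppose that $0\neq\eta\in\fa\cap\ft_\Delta$. The tangent space $\fd/\fn$ of $X$ at $\fl$ is the sum of the image of $\Lie\Pi_u$ and the tangent space of $Y$. The element $\eta\in\fh_0$ preserves the first summand and annihilates the second. Since $\Lie\Pi_u\subseteq\fu$, we obtain $[\eta,\fd]\subseteq\fn+\fu$. Let $\fd^\eta$ and $G^\eta$ be the centralizers of $\eta$. As $\eta$ is semisimple, $\fd=\fd^\eta\oplus[\eta,\fd]$. Hence
\begin{equation}\label{eq:span}
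\fn+\fd^\eta+\fu=\fd .
\end{equation}

For $\lambda\in\F^\times$, put $t_\lambda=(\diag(\lambda^{-1},\dots,\lambda^{-n}),I)\in G$. The subalgebra $t_\lambda\cdot\Delta$ is spanned by the vectors $(\lambda^{j-i}E_{ij},E_{ij})$. It contains $\eta$, and it tends to $\ft_\Delta\oplus\fu$ as $\lambda\to0$. Spanning is an open condition. So by Eq.~\eqref{eq:span} there is $\lambda\neq0$ such that $\Delta':=t_\lambda\cdot\Delta$ satisfies $\fn+\fd^\eta+\Delta'=\fd$. The multiplication map
$$N\times G^\eta\times t_\lambda G_\Delta t_\lambda^{-1}\longrightarrow G$$
then has surjective differential at the identity, and so its image is dense.

For $g=g_1g_2g_3$ in this image, the space $g\cdot\Delta'=g_1g_2\cdot\Delta'$ contains $g_1\cdot\eta$, which is a non-zero element of $\fl$. Thus $\fl\cap g\cdot\Delta'\neq0$ for a dense set of $g$. However, the set of $g$ with $\fl\cap g\cdot\Delta'=0$ is open, and it is non-empty because $\fl_P\cap\Delta=0$. This is a contradiction.

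\smallskip
\noindent\emph{Step 3: conclusion.}
Step 2 gives $\dim\fa\leqslant n$. For $Z\in\fb$ we have $\tr Z^3=\tr\big((\pr Z)^3\big)$. So the Fermat cubic vanishes on $\fa^\circ$ by Eq.~\eqref{eq:pi}. By Lemma~\ref{lem:F}, $\fa$ is a matching subspace, and hence $\fa\in\mathcal F_n$.

A matching subspace contains no vector $e_i-e_j$. Otherwise $i$ would be paired with $j$ and $\zeta_{ij}=-1$, which is not a cube root of unity. By Step 1, $\fl\cap\fb=\fa$. Finally,
\[
\dim(\fl+\fb)=n^2+(n^2+n)-n=\dim\fd .\qedhere
\]
\end{proof}

For $\fa\in\mathcal F_n$, let $\mathcal X_\fa$ be the set of Rota-Baxter operators $P$ of weight $-1$ on $\gl_n$ such that $P_\fa$ lies in the Zariski closure of the $\GL_n$-orbit of $P$.

\begin{theorem}\label{thm:q}
The tensor $r_P$ in Eq.~\eqref{eq:rP} is a super $r$-matrix in $\fq(n)$ if and only if $P\in\mathcal X_\fa$ for some $\fa\in\mathcal F_n$, and this $\fa$ is unique. The sets $\mathcal X_\fa$ are the connected components of $\mathcal X_n$. In particular, $\mathcal X_n$ has exactly
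$$\prod_{k=1}^n(6k-4)$$
connected components. The orbit of $P_\fa$ is the only closed $\GL_n$-orbit in $\mathcal X_\fa$.
\end{theorem}

\begin{proof}
Let $\mathcal U$ be the set of $n^2$-dimensional subspaces $\fl\subseteq\fd$ with $\fl+\fb=\fd$ and $\fl\cap\fu=0$. It is open in the Grassmannian. On $\mathcal U$, the map $\pi$ is a $B$-invariant morphism to the Grassmannian of $n$-dimensional subspaces of $\ft$. For $\fa\in\mathcal F_n$, we have $\fl_\fa\in\mathcal U$ and $\pi(\fl_\fa)=\fa$.

Let $\fl$ be a subalgebra whose orbit meets $\mathcal U$. Each point $\fl'$ of $G\cdot\fl\cap\mathcal U$ has an open $B$-orbit in $G\cdot\fl$, because $\fl'$ normalizes itself and $\fl'+\fb=\fd$. The variety $G\cdot\fl$ is irreducible, so it has only one open $B$-orbit. Hence $\pi$ is constant on $G\cdot\fl\cap\mathcal U$. By continuity,
\begin{equation}\label{eq:const}
\pi\ \text{ is constant on }\ \overline{G\cdot\fl}\cap\mathcal U .
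\end{equation}
It follows that the sets $\mathcal X_\fa$ are pairwise disjoint.

\smallskip
\noindent\emph{Every solution degenerates to a standard one.}
Let $P\in\mathcal X_n$, and take $\fl$ and $\fa=\fl\cap\fb$ as in Proposition~\ref{pp:key}. Then $\fl$ is spanned by $\fa$ and by vectors $x+b_x$, where $x$ runs over a basis of root vectors of $\overline\fu$ and $b_x\in\fb$. The one-parameter subgroup
$$\mu(\lambda)=\big(\diag(\lambda,\dots,\lambda^n),\ \diag(\lambda^{-1},\dots,\lambda^{-n})\big)$$
has negative weights on $\overline\fu$, weight zero on $\ft$ and positive weights on $\fu$. So $\mu(\lambda)\cdot\fl$ tends to $\fl_\fa$ as $\lambda\to0$, and $\fl_\fa\in\overline{G\cdot\fl_P}$. Since $\fl_P$ is a subalgebra with $\Delta+\fl_P=\fd$, the orbit $G_\Delta\cdot\fl_P$ is open and dense in $G\cdot\fl_P$. Hence $\fl_\fa\in\overline{G_\Delta\cdot\fl_P}$, that is, $P\in\mathcal X_\fa$.

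\smallskip
\noindent\emph{Every element of $\mathcal X_\fa$ is a solution.}
Let $P\in\mathcal X_\fa$. Since $\mathcal U$ is an open neighborhood of $\fl_\fa$, some conjugate $\fl$ of $\fl_P$ lies in $\mathcal U$. By Eq.~\eqref{eq:const}, $\pi(\fl)=\fa$. Put $W=\fl^\perp$. By Eq.~\eqref{eq:pi}, $\pr(W\cap\fb)=\fa^\circ$, so $\tr Z^3$ vanishes on $W\cap\fb$.

Since $-\zeta_{ij}\neq1$, a general vector of $\fa^\circ$ has pairwise distinct coordinates. Choose $Z_0\in W\cap\fb$ projecting to such a vector. Then $\ad Z_0$ is invertible on $\fd/\fb$. As $\fl$ maps onto $\fd/\fb$, so does $[\fl,Z_0]$. Since $[\fl,Z_0]\subseteq W$, we obtain
$$W=[\fl,Z_0]+(W\cap\fb).$$
Let $N$ be the stabilizer of $\fl$ in $G$. The last equality shows that the conjugation map $N\times(W\cap\fb)\to W$ has surjective differential at $(1,Z_0)$. So its image is dense, and $\tr Z^3$ vanishes on $W$. By Lemma~\ref{lem:RB}, $P\in\mathcal X_n$.

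\smallskip
\noindent\emph{Components and closed orbits.}
We have shown that $\mathcal X_n$ is the disjoint union of the sets $\mathcal X_\fa$. Write $\fa(P)$ for the index of $P$. Given $P\in\mathcal X_n$, choose $g\in G$ with $g\cdot\fl_P\in\mathcal U$. For $P'$ in a neighborhood of $P$ in $\mathcal X_n$, we still have $g\cdot\fl_{P'}\in\mathcal U$, and $\fa(P')=\pi(g\cdot\fl_{P'})$ by Eq.~\eqref{eq:const}. Thus $P\mapsto\fa(P)$ is a morphism with finite image, and each $\mathcal X_\fa$ is open and closed in $\mathcal X_n$.

The set $\mathcal X_\fa$ is a union of irreducible orbit closures that all contain $P_\fa$. So it is connected, and Lemma~\ref{lem:F} gives the number of components. Being closed, non-empty and $\GL_n$-stable, $\mathcal X_\fa$ contains a closed orbit. By the definition of $\mathcal X_\fa$, any such orbit contains $P_\fa$.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:q}, every conjugation-invariant polynomial takes only finitely many values on $\mathcal X_n$. For example, each $P\in\mathcal X_n$ has the characteristic polynomial of a standard operator. This rigidity comes from the obstruction. Indeed, every complement $\fa$ of $\ft_\Delta$ in $\ft$ gives a subalgebra $\fa\oplus\overline\fu$ complementary to $\Delta$. By Lemma~\ref{lem:RB}, the dual classical equation therefore has an $n^2$-parameter family of solutions, with varying spectrum.
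\end{remark}

We finish with an example showing that non-closed orbits occur.

\begin{exam}
For $n=2$, the spaces $\fa^\circ$ with $\fa\in\mathcal F_2$ are the $16$ lines on the Fermat cubic surface that are skew to the line $\ft_\Delta^\circ$. Let $\omega$ be a primitive cube root of unity. Then $\gl_2$ is the direct sum of the subalgebras
$$\fl'=\F I+\F(E_{12}+E_{21}),\qquad\fl''=\F E_{12}+\F\diag(1,\omega).$$
Let $P$ be the projection onto $\fl'$ along $\fl''$, so that $\fl_P=\fl'\oplus\fl''\subseteq\fd$. The orthogonal complement of $\fl'$ in $\gl_2$ consists of traceless matrices, and that of $\fl''$ is $\F E_{12}+\F\diag(\omega,-1)$. The form $\tr Z^3$ vanishes on both. So $r_P$ is an odd super $r$-matrix in $\fq(2)$ by Lemma~\ref{lem:RB}.

Every standard operator fixes the nilpotent matrix $E_{12}$, whereas $P$ fixes only the semisimple matrices in $\fl'$. Hence $P$ is not conjugate to a standard operator, and its orbit is not closed.
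\end{exam}

\end{document}
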